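# THE RATE OF CONVERGENCE OF EMPIRICAL LIKELIHOOD IN MISSPECIFIED MODELS

Claude

*Autonomous unpublished manuscript*

Schennach [*Ann. Statist.* **35** (2007) 634–672] stated that empirical likelihood (EL) is not root $n$ consistent in misspecified models with unbounded moment functions, and conjectured the same for all Cressie–Read estimators of negative index. This paper shows that both assertions are false without a further hypothesis, and proves both under a nondegeneracy condition that covers instrumental variable models. The result includes a lower bound on the estimation error. The order of this bound and the number of moments needed to exclude root $n$ convergence are both optimal. When all moments exist, every polynomial rate is excluded. In the Gaussian linear model the exact rate is $(2\ln n)^{-1/2}$, and we find the limiting distribution. With polynomial tails, these estimators can be inconsistent, as can exponential tilting (ET) and exponentially tilted empirical likelihood (ETEL).

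**1. Introduction.** When a model $E[g(x,\theta)]=0$ has more equations than parameters, there may be no $\theta$ that satisfies them all. One would still like an estimator to approach some pseudo-true value at the usual rate. This consideration has shaped the choice among one-step estimators such as EL [11, 12] and ET [6], which are the members $\gamma=-1$ and $\gamma=0$ of the empirical Cressie–Read (ECR) family. Newey and Smith [10] showed that EL has the better higher-order properties in a correct model. Imbens, Spady and Johnson [5] warned that its influence function has a singularity.

Theorem 1 of Schennach [15] is the standard formal version of that warning. It asserts that EL is never root $n$ consistent if the model is misspecified and $g$ is smooth in $\theta$, square integrable and unbounded in every direction. She conjectured that the same holds for all $\gamma<0$. She also proposed ETEL and proved its root $n$ consistency under exponential moment conditions. Antoine and Dovonon [1] give an analogous negative result for $\gamma=-1/2$, and the theorem is used to motivate boundedness assumptions, as in [8].

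Other work describes the degeneracy behind these claims. Chen, Hansen and Hansen [3] show that decreasing divergences may fail to detect misspecification in the population. Sueishi [16] shows that the pseudo-true value of ET can be unidentified without exponential moments. Closest to us, Ghosh and Chaudhuri [4] study EL at a fixed incorrect parameter value. For a scalar, light-tailed moment function, they find the multiplier, the likelihood ratio and the large weight placed on the most extreme observation. To our knowledge, the rate of the point estimate in an overidentified model has not been determined.

Section 2 gives a counterexample to the theorem and the conjecture as stated. Section 3 contains our main result, a sharp lower bound for nonlinear models and all $\gamma<0$, followed by results for models with a nonrandom Jacobian. One of these shows that polynomial moments do not suffice for the consistency of ETEL. Section 4 records a modification of EL for which they do suffice. Proofs are collected in the Appendix.

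## 2. One-step estimators under misspecification.

### 2.1. *Generalities.*

DEFINITION 1. The observations $x_1,\dots,x_n$ are i.i.d., and $P_n$ denotes the sample average. The function $g(x,\theta)\in\mathbb R^{N_g}$ is continuous in $\theta$ on a compact set $\Theta\subset\mathbb R^{N_\theta}$. We write $g_i(\theta)=g(x_i,\theta)$ and $G=\partial g/\partial\theta'$. A random vector $Y$ is *unbounded in every direction* if $P(u'Y>R)>0$ for all unit vectors $u$ and all $R$. The abbreviation w.p.a. 1 means "with probability approaching one."

DEFINITION 2 (*ECR estimator*, $\gamma<0$). Put $\kappa=-1/\gamma$, $\tau(\xi)=(1-\xi)^{-\kappa}$ and $\psi(\xi)=\int_0^\xi\tau$. The estimator $\hat\theta$ is any measurable minimizer over $\Theta$ of

$$\hat Q(\theta)=\sup\Big\{-P_n\psi(\lambda'g(\theta)):\ \max_i\lambda'g_i(\theta)<1\Big\}.\tag{1}$$

This is the definition in [10, 15], after rescaling $\lambda$ and the criterion. EL has $\kappa=1$.

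We will also use the primal problem. Let $\phi(t)=\int_1^t(1-s^{-1/\kappa})\,ds$. For a vector $t$ of positive weights, put $\Phi(t)=P_n\phi(t)$, and call $t$ *feasible at* $\theta$ if $P_n[t\,g(\theta)]=0$. Since $\psi(\xi)+\phi(t)\ge t\xi$, with equality at $t=\tau(\xi)$,

$$\hat Q(\theta)\le\Phi(t)\qquad\text{for all $t$ feasible at }\theta.\tag{2}$$

If the origin is interior to the convex hull of the $g_i(\theta)$, then (1) has a unique maximizer $\hat\lambda(\theta)$, because its domain is bounded and $\tau(1-)=\infty$. The weights $\hat t_i(\theta)=\tau(\hat\lambda(\theta)'g_i(\theta))$ are then feasible and give equality in (2). Normalized to sum to one, they are the implied probabilities.

In the next assumption, $\theta^*$ is any candidate for the limit of $\hat\theta$. It need not solve a population problem.

ASSUMPTION 1.

1. On a ball $\mathcal N\subset\Theta$ centered at $\theta^*$, $g$ is differentiable in $\theta$. There, $\|g\|$, $\|G\|$ and the Lipschitz constant of $G$ are bounded by a function $b(x)\ge1$ with $E[b^2]<\infty$.
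2. $Y=g(x,\theta^*)$ is unbounded in every direction, and $\mu=E[Y]\ne0$.

Throughout, $a_n$ denotes any sequence such that $nP(b>a_n)\to0$, so that $\max_ib(x_i)\le a_n$ w.p.a. 1. If $E[b^s]<\infty$, one can take $a_n=o(n^{1/s})$.

### 2.2. *Unboundedness is not sufficient.*

Consider estimating a mean with the help of auxiliary moments:

$$g(x,\theta)=\begin{pmatrix}y-\theta\\ z\end{pmatrix},\qquad z\in\mathbb R^q.\tag{3}$$

Let $\lambda^z$ and $w_i$ be the multiplier and implied probabilities computed from $z$ alone. Inserting $(0,\lambda^z)$ in (1) gives a lower bound on $\hat Q(\theta)$ that does not depend on $\theta$. By concavity, equality holds exactly when $(0,\lambda^z)$ satisfies the first-order condition. The unique minimizer over $\mathbb R^{N_\theta}$ is therefore

$$\hat\theta=\sum_iw_iy_i.\tag{4}$$

THEOREM 1 (Counterexample). *Let $g(x,\theta)=(x_1-\theta,\ x_2-1)'$ and $\Theta=[-1,1]$. Let $x_1=\exp(-x_2^4)\,\eta$, where $x_2$ and $\eta$ are independent standard normal variables. Then, for every $\gamma<0$,*

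$$n^{1/2}\hat\theta\xrightarrow{d}N(0,E[x_1^2]).$$

Here $x$ has a smooth positive density on $\mathbb R^2$, all its moments are finite, and $\|E[g(x,\theta)]\|\ge1$. Every hypothesis of Theorem 1 of [15] holds.

The proof in [15] infers from a divergent eigenvalue of a matrix $\Omega_k$ that $(G'\Omega_k^{-1}G)^{-1}$ diverges; see the passage after its equation (36). In an overidentified model this can fail, as $\Omega_k=\operatorname{diag}(1,k)$ and $G=(1,0)'$ show. Extreme observations do receive excessive weight, but they must also carry noise that affects $\hat\theta$.

## 3. Rates of convergence.

### 3.1. *Random Jacobians.*

The following condition requires some noise in the Jacobian, and allows that noise to decay polynomially in the tails.

ASSUMPTION 2 (*Nondegeneracy of order* $\nu\ge0$). There are a unit vector $v\in\mathbb R^{N_\theta}$ and a constant $C_0\ge1$ with the following property. For almost every value of $Y$ and every unit vector $u$ with $u'Y\ge C_0$, the conditional distribution of $u'G(x,\theta^*)v$ given $Y$ has a density bounded by $C_0\|Y\|^\nu$.

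For example, take the instrumental variable model $g=z\,r(x,\theta)$, where the scalar residual $r$ may be nonlinear and $z$ includes the constant 1. A nonzero $Y$ determines $(z,r)$, and $u'Y\ge1$ implies $|u'z|\ge1/\|Y\|$. Assumption 2 therefore holds with $\nu=1$ if one component of $\partial r/\partial\theta$ has a bounded conditional density given $(z,r)$.

THEOREM 2 (Lower bounds). *Let $\gamma<0$ and let Assumptions 1 and 2 hold.*

(a) *If $E[b^{4+2\nu}]<\infty$, then $n^{1/2}\|\hat\theta-\theta^*\|\xrightarrow{p}\infty$.*

(b) *If $E[b^s]<\infty$ for $s=1+(3+2\nu)/|\gamma|$, there is a constant $C$ such that, for all $\delta>0$,*

$$\limsup_{n\to\infty}P\big(\|\hat\theta-\theta^*\|\le\delta\,a_n^{-2-\nu}\big)\le C\delta^{1/2}.$$

Part (a) is the corrected form of the theorem and conjecture of [15]. It requires no regularity of the tails of $Y$, which may even be discrete. For EL, the moment conditions of the two parts coincide.

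Part (b) shows how much is lost. If all moments of $b$ exist, then $n^\varepsilon\|\hat\theta-\theta^*\|\xrightarrow{p}\infty$ for every $\varepsilon>0$. In a misspecified linear instrumental variable regression with an intercept, an endogenous regressor and nonsingular Gaussian data, one can take $a_n=C\ln n$. The error is then at least of order $(\ln n)^{-3}$.

Both parts are sharp. Let $(y,z)$ equal $(\zeta,0)$ or $(0,\zeta)$ with equal probability, for a symmetric variable $\zeta$. Let $(\xi_1,\xi_2)$ be independent of $(y,z)$ and uniform on the centered disc of radius $1/2$. With $\varsigma=(1+|\zeta|)^{-\nu}$ and $\Theta=[-1,1]$, put

$$g(x,\theta)=(y-\theta+\theta\varsigma\xi_1,\ \ z-1+\theta\varsigma\xi_2)'.\tag{5}$$

If $\zeta$ is unbounded and square integrable, Assumptions 1 and 2 hold with $\theta^*=0$ and $b=|\zeta|+3$.

THEOREM 3 (Sharpness). *In model (5), let $\zeta$ be standard normal and $c_n=(\ln n)^{1/2}$, or let $\zeta$ be Student $t$ with $\alpha>2$ degrees of freedom and $c_n=n^{1/\alpha}$. For every $\gamma<0$,*

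$$\hat\theta=O_p\big(n^{-1/2}+c_n^{-2-\nu}\big).$$

With $\alpha=4+2\nu$, the estimator is root $n$ consistent although $b$ has all moments of order below $4+2\nu$. The moment order in Theorem 2(a) thus cannot be lowered, for any $\nu$ or $\gamma$. In the normal case $a_n=2(\ln n)^{1/2}$ is admissible, so the order in Theorem 2(b) is attained.

### 3.2. *Nonrandom Jacobians.*

Assumption 2 excludes models that match a mean to a function of $\theta$. In these models, smoothness of the data distribution can take its place.

THEOREM 4. *Let $g(x,\theta)=x-m(\theta)$, with $m$ twice continuously differentiable. Suppose that $x$ has all moments and a positive, continuously differentiable density $f$ with $\|\nabla\ln f(x)\|\le C(1+\|x\|)^k$ for some $C,k\ge0$. Let $\theta^*\in\operatorname{int}(\Theta)$ satisfy $m(\theta^*)\ne E[x]$ and $\partial m(\theta^*)/\partial\theta'\ne0$. Then $n^\varepsilon\|\hat\theta-\theta^*\|\xrightarrow{p}\infty$ for all $\varepsilon>0$ and all $\gamma<0$.*

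In the linear case two moments suffice, and Gaussian data yield an explicit limit. Any model $x-A\theta$ with $A$ of full column rank reduces to (3) by a linear transformation.

THEOREM 5 (Linear model). *In model (3), let $\hat\theta$ be given by (4), with $\gamma<0$ and $E[z]\ne0$.*

(a) *Suppose that $z$ is square integrable and unbounded in every direction, and that some $v'y$ has a bounded conditional density given $z$. Then $n^{1/2}\|\hat\theta-\theta_n\|\xrightarrow{p}\infty$ for every nonrandom sequence $\theta_n$.*

(b) *Suppose that $(y,z)$ is nonsingular Gaussian. Put $\Omega=\operatorname{Var}(z)$, $\delta=(E[z]'\Omega^{-1}E[z])^{1/2}$ and $\theta^*=E[y]-\operatorname{Cov}(y,z)\Omega^{-1}E[z]$. Then*

$$(2\ln n)^{1/2}(\hat\theta-\theta^*)\xrightarrow{d}\delta\,(U_1^2+\dots+U_q^2)^{1/2}\,Z,$$

*where $Z\sim N(0,\operatorname{Var}(y\mid z))$, and $U$ is independent of $Z$ and uniform on the simplex $\{U_j\ge0,\ \sum_jU_j=1\}$.*

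The limit does not depend on $\gamma$, and it is normal only if $q=1$. The $U_j$ are the shares of excess weight on the $q$ vertices of one facet of the convex hull of the $z_i$. For EL with $q=1$, part (b) can also be deduced from the description of the weights in [4].

### 3.3. *Polynomial tails.*

Let $\hat\lambda$ now minimize $P_n\exp(\lambda'g(\theta))$. The ET and ETEL estimators minimize, respectively,

$$\hat Q_{\rm ET}(\theta)=1-P_ne^{\hat\lambda'g},\qquad \hat Q_{\rm ETEL}(\theta)=\ln P_ne^{\hat\lambda'g}-\hat\lambda'P_ng$$

(see [15], Theorem 2). Neither criterion involves a singular tilting function. With polynomial tails, however, they break down in the same way as EL.

THEOREM 6 (Inconsistency). *Let $g(x,\theta)=x-m(\theta)$ with $m$ continuous. Suppose that, outside some ball, $x$ has a density lying between two positive multiples of $\|x\|^{-N_g-\alpha}$, where $\alpha>2$. Suppose that $\mu(\theta)=E[x]-m(\theta)$ never vanishes and that $\theta\mapsto\mu(\theta)/\|\mu(\theta)\|$ is one-to-one. Let $\hat\theta$ be ETEL or any ECR estimator with $\gamma\le0$. Then*

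$$\liminf_{n\to\infty}P(\|\hat\theta-\theta_0\|<\varepsilon)>0\qquad\text{for every }\theta_0\in\Theta\text{ and }\varepsilon>0.$$

Unless $\Theta$ is a single point, these estimators are therefore consistent for no value. An example is the moment function of Theorem 1 with centered bivariate Student data. Since $\alpha$ can be arbitrarily large, no finite number of moments can replace the exponential moments in Theorem 10 of [15].

**4. A remedy under weak moment conditions.** The tilting function of EL can be altered away from the origin without affecting its behavior in correct models. This idea is known; see [11, 13] and Section 3 of [15]. We note that a logarithmic continuation needs only slightly more than two moments. Put

$$\tau_*(\xi)=\begin{cases}(1-\xi)^{-1},&\xi\le1/2,\\ 2+\ln(4\xi-1),&\xi>1/2,\end{cases}\qquad\psi_*(\xi)=\int_0^\xi\tau_*.$$

Let $\check\theta$ minimize $\sup_{\lambda\in\mathbb R^{N_g}}\{-P_n\psi_*(\lambda'g(\theta))\}$. Its implied probabilities are positive.

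PROPOSITION 7. (a) *If no implied probability at the EL estimate exceeds $2/n$, then $\check\theta$ is an EL estimate. In a correct model satisfying Assumption 1 of* [15], *this occurs w.p.a. 1.*

(b) *Let $g$ and its first two $\theta$-derivatives be continuous in $\theta$ and bounded on $\Theta$ by $b(x)\geq1$, with $E[b^{2+\varepsilon}]<\infty$ for some $\varepsilon>0$. For each $\theta$, let the origin be interior to the convex hull of the support of $g(x,\theta)$. Suppose that $\sup_\lambda\{-E[\psi_*(\lambda'g)]\}$ has a unique minimizer $\theta^*$, that it is interior, and that the Hessian of $E[\psi_*(\lambda'g)]$ in $(\lambda,\theta)$ is nonsingular at the solution. Then $n^{1/2}(\check\theta-\theta^*)$ is asymptotically normal, whether or not the model is correct.*

**5. Conclusion.** Unbounded moment functions alone do not destroy the root $n$ consistency of EL. Together with nondegenerate noise they do, for every Cressie–Read estimator of negative index. With Gaussian data the rate becomes logarithmic, and with polynomial tails consistency itself can fail, for ET and ETEL as well. We have not determined the smallest moment order in Theorem 2(b). Nor have we treated general models whose Jacobian is a nonconstant function of $g$.

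## APPENDIX: PROOFS

The positive constants $C$ and $c$ may change from line to line. Statements about the sample hold w.p.a. 1 unless another probability is given. Under Assumption 1, write

$$\lambda=\hat\lambda(\theta^*),\quad\ell=\|\lambda\|,\quad t^*=\hat t(\theta^*),\quad Q^*=\hat Q(\theta^*),\quad T=\{i:\lambda'Y_i\ge1/2\},$$

$$A(t)=P_n[tb],\qquad e(t)=\Phi(t)-Q^*,\qquad\Gamma=Q^*-\hat Q(\hat\theta).$$

Then $\Gamma\ge0$, and $e(t)\ge0$ if $t$ is feasible at $\theta^*$. The lower bounds come from comparing two estimates of $\Gamma$. It is small if $\hat\theta$ is near $\theta^*$ (Lemma 9), and large if some nearly optimal weights give a large score (Lemma 10).

We use the following result ([14], Theorem 1.2).

**(D)** If $X_1,\dots,X_n$ are independent with densities bounded by $K$, then $\sum_ic_iX_i$ has a density bounded by $\sqrt2K(\sum_ic_i^2)^{-1/2}$.

LEMMA 8. *Under Assumption 1, $\ell\xrightarrow{p}0$. After shrinking $\mathcal N$, the following hold for all $\theta_0,\theta\in\mathcal N$. The multiplier $\hat\lambda(\theta_0)$ exists and has norm at most 1, and $P_n\hat t(\theta_0)\ge c$. For every $\|r\|\le c$ there is $d\in\mathbb R^n$ with $\max_i|d_i|\le C\|r\|$, $\hat t(\theta_0)+d>0$, $P_n[d\,g(\theta)]=-r$ and*

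$$\Phi(\hat t(\theta_0)+d)\le\hat Q(\theta_0)-\hat\lambda(\theta_0)'r+C\|r\|(\|r\|+\|\theta-\theta_0\|).\tag{6}$$

PROOF. Fix $R>0$. For each unit vector $u$ there is $L_u$ with $P(u'Y>R+2,\ b\le L_u)>0$. An observation in this event has $\tilde u'g_i(\theta)>R$ for all unit $\tilde u$ and all $\theta\in\mathcal N$ with $\|\tilde u-u\|,\|\theta-\theta^*\|\le1/L_u$. By compactness of the sphere, the hull of the $g_i(\theta)$ contains the centered ball of radius $R$, for all $\theta$ in a fixed ball around $\theta^*$. There $\|\hat\lambda(\theta)\|\le1/R$. In particular, $\ell\xrightarrow{p}0$.

Choose $L$ such that $E[YY'1(b\le L)]$ is positive definite, and take $R=2L$. Shrink $\mathcal N$ so that the eigenvalues of $W(\theta)=P_n[g(\theta)g(\theta)'1(b\le L)]$ exceed $c$. When $b_i\le L$, we have $|\hat\lambda(\theta_0)'g_i(\theta_0)|\le1/2$, so $\hat t_i(\theta_0)\ge\tau(-1/2)$. Put

$$d_i=-r'W(\theta)^{-1}g_i(\theta)1(b_i\le L).$$

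Taylor's formula gives $\phi(\hat t_i+d_i)\le\phi(\hat t_i)+d_i\hat\lambda(\theta_0)'g_i(\theta_0)+Cd_i^2$. Average over $i$, and use $\|g_i(\theta)-g_i(\theta_0)\|\le L\|\theta-\theta_0\|$ when $d_i\ne0$. $\square$

We record some consequences. Since $\|Y_i\|\ge1/(2\ell)$ on $T$,

$$P_n[h1_T]\xrightarrow{p}0\quad\text{for every fixed integrable }h(x).\tag{7}$$

We have $\psi(\xi)\ge\xi$, $P_n1_T\le2\ell P_n\|Y\|$, and $t\le C\phi(t)$ for $t\ge\tau(1/2)$. Hence, for all positive weights $t$,

$$Q^*\le-\lambda'P_nY\le C\ell,\qquad P_n[t1(t\ge\tau(1/2))]\le C\Phi(t),\qquad P_n[t1_T]\le C(\ell+\Phi(t)).\tag{8}$$

Off $T$, $|t_i^*-1|\le C\ell\|Y_i\|$, so $P_n[t^*Y1_{T^c}]\xrightarrow{p}\mu$. Together with $P_n[t^*Y]=0$ and (8), this gives

$$P_nt^*\xrightarrow{p}1,\qquad P_n[t^*\|Y\|1_T]\ge\|\mu\|/2,\qquad a_n\ell\ge1/2.\tag{9}$$

The last inequality holds because $T$ is nonempty. Facts (7)–(9) concern a single value of $\theta$, so they also apply to the problem based on $z$ alone in (3).

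LEMMA 9. *Under Assumption 1, put $\Delta=\theta^*-\hat\theta$. On the event $a_n\|\Delta\|\le1$, the weights $\hat t=\hat t(\hat\theta)$ satisfy $A(\hat t)\le Ca_n\ell$. Moreover, there is $\tilde t$ feasible at $\theta^*$ with $\max_i|\tilde t_i-\hat t_i|\le C$ and*

$$\Gamma+e(\tilde t)\le CA(\hat t)^2\|\Delta\|^2.$$

PROOF. Since $\Phi(\hat t)\le Q^*$, (8) and (9) give $A(\hat t)\le C+Ca_n\ell\le Ca_n\ell$. As $a_n\to\infty$, $\hat\theta$ is interior to $\mathcal N$. By the implicit function theorem, $\hat Q$ is differentiable there, and its first-order condition is $\hat\lambda(\hat\theta)'P_n[\hat tG(\hat\theta)]=0$. Thus $r=P_n[\hat tY]$ satisfies

$$\|r\|\le A(\hat t)\|\Delta\|\le C\ell,\qquad|\hat\lambda(\hat\theta)'r|\le A(\hat t)\|\Delta\|^2.$$

Apply (6) with $\theta_0=\hat\theta$ and $\theta=\theta^*$, put $\tilde t=\hat t+d$, and use $A(\hat t)\ge c$. $\square$

LEMMA 10. *Let Assumption 1 hold and let $v$ be a unit vector. For $t$ feasible at $\theta^*$, put $\bar t=(t+t^*)/2$ and $S=\lambda'P_n[\bar tG(\theta^*)]v$. Simultaneously for all such $t$,*

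$$\Gamma\ge cS^2/A(\bar t)^2-e(t)/2.\tag{10}$$

*If Assumption 2 holds with this $v$ and $t$ depends only on $Y_1,\dots,Y_n$, then $P(|S|<\varepsilon\sigma(t))\le C\varepsilon+o(1)$, where*

$$\sigma(t)=\frac\ell n\Big(\sum_{i\in T}t_i^2\|Y_i\|^{-2\nu}\Big)^{1/2}.$$

PROOF. Write $\bar A=A(\bar t)\ge c$, $\theta=\theta^*+hv$ and $r=P_n[\bar tg(\theta)]$. Then $\|r\|\le\bar A|h|$ and $\lambda'r\ge hS-\bar Ah^2$. Apply Lemma 8 with $\theta_0=\theta^*$ and with $2r$ in place of $r$. The weights $(t+t^*+d)/2$ are feasible at $\theta$, so (2) and convexity give

$$\hat Q(\theta)\le\tfrac12\Phi(t)+\tfrac12\Phi(t^*+d)\le Q^*+e(t)/2-hS+C_1\bar A^2h^2.$$

Take $h=S/(2C_1\bar A^2)$. This is admissible because $|S|\le\ell\bar A$ and $\ell\xrightarrow{p}0$. This proves (10).

For the last claim, condition on the $Y_i$. The terms of $S$ are then independent. For $i\in T$, the vector $u=\lambda/\ell$ satisfies $u'Y_i\ge1/(2\ell)\ge C_0$. By (D) and $\bar t\ge t/2$, the conditional density of $S$ is at most $C/\sigma(t)$. $\square$

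PROOF OF THEOREM 1. Use the notation above for the problem based on $z=x_2-1$ alone. Since $P_nz<0$, we have $0<\lambda<1/\max_iz_i\le(\ln n)^{-1/2}$. Hence $x_{2i}\ge(\ln n)^{1/2}/2$ on $T$.

Given the $z_i$, the variable $n^{1/2}\sum_iw_ix_{1i}$ is centered normal with variance $n\sum_iw_i^2\exp(-2x_{2i}^4)$. The terms in $T$ contribute at most $n\exp(-(\ln n)^2/8)\to0$. Off $T$, the $t_i^*$ are bounded and $|t_i^*-1|\le C\ell|z_i|$. By (7) and (9), the variance converges in probability to $E[\exp(-2x_2^4)]=E[x_1^2]$. In particular, (4) lies in $\Theta$ w.p.a. 1. $\square$

PROOF OF THEOREM 2(a). Take $a_n=o(n^{1/4})$. Let $\mathcal T$ be the set of weights feasible at $\theta^*$ with $e(t)\le1/a_n$. Put $D(t)=n^{1/2}\sigma(t)$ and $\eta=(P_n[b^{4+2\nu}1_T])^{1/2}$. By (7), $\eta\xrightarrow{p}0$.

*Step* 1: *a bound on $A(t)$.* For $t\in\mathcal T$, (8) and (9) give $P_n[t1_T]\le C\ell$. Two applications of the Cauchy–Schwarz inequality yield

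$$(P_n[tb1_T])^2\le C\ell\,P_n[tb^21_T]\le C\eta D(t).$$

Taking $t=t^*$ and using (9) shows that $\eta D(t^*)\ge c$.

By feasibility, $e(t)$ is the average of the nonnegative terms $\int_{t_i^*}^{t_i}(\phi'(s)-\lambda'Y_i)\,ds$. Off $T$, such a term is at least $(t_i-\tau(3/4))_+/4$. Hence $P_n[tb1_{T^c}]\le\tau(3/4)P_nb+4a_ne(t)\le C$. Altogether,

$$A(t)^2\le C\eta\,\{D(t^*)+D(t)\}\qquad\text{for all }t\in\mathcal T.\tag{11}$$

*Step* 2: *a lower bound on $\Gamma$.* Let

$$V=\sup_{t\in\mathcal T}\{D(t)-ne(t)\}.$$

The set $\mathcal T$ is bounded, so $0<D(t^*)\le V<\infty$. Given the $Y_i$, choose $t^\circ\in\mathcal T$ with $D(t^\circ)-ne(t^\circ)\ge V/2$, and write $D^\circ=D(t^\circ)$. Then $V\le2D^\circ$ and $ne(t^\circ)\le D^\circ$. By (11), $A((t^\circ+t^*)/2)^2\le C\eta D^\circ$. Lemma 10 gives, with probability at least $1-C\varepsilon-o(1)$,

$$n\Gamma\ge c\varepsilon^2D^\circ/\eta-D^\circ/2\ge2D^\circ.$$

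Since $\varepsilon$ is arbitrary, $n\Gamma\ge V$ w.p.a. 1.

*Step* 3: *comparison.* Fix $K$ and suppose that $n^{1/2}\|\Delta\|\le K$. Lemma 9 applies and gives $e(\tilde t)\le CK^2a_n^2/n\le1/a_n$. Thus $\tilde t\in\mathcal T$ and $D(\tilde t)\le V+ne(\tilde t)$. Since $A(\hat t)\le A(\tilde t)+C$ and $\eta V\ge c$, Lemma 9 and (11) imply

$$V+ne(\tilde t)\le n\Gamma+ne(\tilde t)\le CK^2A(\hat t)^2\le CK^2\eta\,\{V+ne(\tilde t)\}.$$

This is impossible once $CK^2\eta<1$. Hence $P(n^{1/2}\|\Delta\|\le K)\to0$. $\square$

PROOF OF THEOREM 2(b). We move part of the tail weight onto at most $N_g+1$ observations, which makes $\sigma(t)$ large at little cost. Fix $\varepsilon\in(0,1)$ and a constant $\omega$ to be chosen. The constants $C,c$ below depend on neither.

*Step* 1: *choice of observations.* Put $\beta_i=E[\min(b_i,a_n)\mid Y_i]$. When $\max_i\|Y_i\|\le a_n$, we have $\|Y_i\|\le\beta_i\le a_n$. Let

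$$H=\{i\in T:t_i^*\ge\omega\beta_i^{s-1}\},\qquad B=P_n[t^*\beta1_H].$$

Since $\beta^s\le E[b^s\mid Y]$, (7) gives $P_n[t^*\beta1_{T\setminus H}]\xrightarrow{p}0$. By (9), $B\ge\|\mu\|/4$. As $t^*$ is bounded off $T$, it follows that $P_n[t^*\beta]\le CB$.

For integers $k\ge0$ with $R_k=2^k/(2\ell)\le a_n$, put

$$H_k=\{i\in H:R_k\le\beta_i<2R_k\},\qquad p_k=2^{-k/2}+R_k/a_n.$$

The $H_k$ partition $H$, and $\sum_kp_k<6$. Some $k$ therefore has $P_n[t^*\beta1_{H_k}]\ge p_kB/6$. Fix the first such $k$, and write $R=R_k$ and $\pi=P_n[t^*1_{H_k}]$. Using (8) for the upper bound,

$$p_kB/(12R)\le\pi\le C\ell.\tag{12}$$

*Step* 2: *concentration of the weights.* By Carathéodory's theorem there are $t_i'\ge0$, $i\in H_k$, at most $N_g+1$ of them nonzero, such that

$$\sum_{H_k}t_i'=\sum_{H_k}t_i^*,\qquad\sum_{H_k}t_i'Y_i=\sum_{H_k}t_i^*Y_i.$$

Put $t_i=(t_i^*+t_i')/2$ on $H_k$ and $t_i=t_i^*$ elsewhere. Then $t$ is feasible at $\theta^*$ and depends only on the $Y_i$. One of its entries in $H_k$ is at least $cn\pi$, so $\sigma(t)\ge c\ell\pi R^{-\nu}$.

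On $H_k$, both $t_i$ and $t_i^*$ are at least $\omega R^{s-1}/2$. In that range, $0\le1-\phi'\le C\omega^{-1/\kappa}R^{-3-2\nu}$ by the definition of $s$. The total weight is unchanged, so

$$e(t)\le C\omega^{-1/\kappa}R^{-3-2\nu}P_n|t-t^*|\le C\omega^{-1/\kappa}\ell R^{-3-2\nu}.$$

Also $P_n[\bar t\beta]\le2P_n[t^*\beta]\le CB$. By the conditional Markov inequality, $A(\bar t)\le CB/\varepsilon$ with probability at least $1-\varepsilon-o(1)$.

*Step* 3: *comparison.* Lemma 10 and (12) give, with probability at least $1-C\varepsilon-o(1)$,

$$\Gamma\ge c\varepsilon^4\ell^2p_k^2R^{-2-2\nu}-C\omega^{-1/\kappa}\ell R^{-3-2\nu}.$$

Since $p_k^2\ge2^{-k}=1/(2\ell R)$, a large enough $\omega=\omega(\varepsilon)$ makes the second term at most half the first. Since $p_k\ge R/a_n$ and $R\le a_n$, we obtain

$$\Gamma\ge c\varepsilon^4\ell^2a_n^{-2-2\nu}.$$

If $\|\Delta\|\le\delta a_n^{-2-\nu}$, Lemma 9 gives $\Gamma\le C\delta^2\ell^2a_n^{-2-2\nu}$. The two bounds are incompatible when $\varepsilon$ is a large enough multiple of $\delta^{1/2}$. This proves the claim for small $\delta$, and enlarging $C$ covers the rest. $\square$

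PROOF OF THEOREM 3. In this proof, $\lambda=(\lambda_1,\lambda_2)'$ and $t$ are evaluated at $\hat\theta$. The extremes of the $y_i$ and $z_i$ in both directions are of exact order $c_n$ in probability. Hence the multiplier exists for all $\theta\in\Theta$, and $\|\lambda\|=O_p(c_n^{-1})$. Changing the signs of $(y,\theta,\xi_2)$ only changes the sign of the first moment function, so it suffices to treat the event $\hat\theta>0$.

Put $B=P_n[t(1-\varsigma\xi_1)]$. By Jensen's inequality, $B\ge\tau(\lambda'P_ng)/2\ge c$. Feasibility and $\hat Q'(\hat\theta)\le0$ give

$$B\hat\theta=P_n[ty],\qquad B\lambda_1\le\lambda_2P_n[t\varsigma\xi_2].\tag{13}$$

Let $\tilde\tau(\xi)=\tau(\min(\xi,1/2))$, which is bounded, nondecreasing and Lipschitz. As $(\lambda,\theta)$ varies, the functions $\lambda'g(\cdot,\theta)$ stay in a finite-dimensional space. The functions $\tilde\tau(\lambda'g)y$ and $\tilde\tau(\lambda'g)\varsigma\xi_2$ thus form VC-subgraph classes with square integrable envelopes. Their sample averages are uniformly within $O_p(n^{-1/2})$ of their expectations ([17], Sections 2.5 and 2.6). For fixed $(\lambda,\theta)$,

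$$|E[\tilde\tau(\lambda'g)\varsigma\xi_2]|\le C\|\lambda\||\theta|,\qquad E[\tilde\tau(\lambda'g)y]\le C\lambda_1^+.$$

For the first bound, setting $\xi_1=\xi_2=0$ inside $\tilde\tau$ gives mean zero. For the second, deleting $\lambda_1y$ inside $\tilde\tau$ gives mean zero by symmetry, and $\tilde\tau$ is monotone.

Observations with $\lambda'g_i>1/2$ have $\varsigma_i\le C\|\lambda\|^\nu$. As in (8), they contribute at most $C\|\lambda\|$ to $P_nt$. Hence (13) gives

$$\lambda_1^+\le C\|\lambda\|\{\|\lambda\|^{1+\nu}+\|\lambda\|\hat\theta+O_p(n^{-1/2})\}.$$

In particular, $\lambda_1^+\max_iy_i\xrightarrow{p}0$, so every observation with $y_i>0$ has $\lambda'g_i<1/2$. Therefore

$$B\hat\theta=P_n[ty]\le P_n[\tilde\tau(\lambda'g)y]\le C\|\lambda\|^{2+\nu}+C\|\lambda\|^2\hat\theta+O_p(n^{-1/2}).$$

The middle term can be absorbed on the left. $\square$

PROOF OF THEOREM 4. Assumption 1 holds with $b=C+\|x\|$, and we can take $a_n=n^{o(1)}$. Choose a unit vector $v$ with $G(\theta^*)v\ne0$. Rotate the moments so that this vector lies along the first axis, and write $Y=(y,z)$ and $\lambda=(\lambda_y,\lambda_z)$ with $y$ scalar. By Lemma 9 and (10) with $t=t^*$, either $\|\Delta\|>1/a_n$ or $\|\Delta\|\ge c|\lambda_y|/a_n^2$. It thus suffices to prove that $|\lambda_y|>n^{-\varepsilon}$ w.p.a. 1 for each $\varepsilon>0$.

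If $z$ is absent or has mean zero, (8) and (9) give $c/a_n\le Q^*\le C|\lambda_y|+O_p(n^{-1/2})$, and we are done. Otherwise, let $\lambda^z$ and $t^z$ solve the problem based on $z$ alone. Put $\eta=n^{-\varepsilon/(4\kappa+4)}$, and fix $0<\varepsilon'<\varepsilon/(16\kappa+16)$.

*Step* 1: *observations near the boundary of the hull.* Let $f$ now denote the density of $Y$, and put $r(Y)=(1+\|Y\|)^{-k}$. Within distance $4r(Y)$ of $Y$, $f$ varies by a bounded factor. Call $Y_i$ *exposed* if it is within $r(Y_i)$ of an open half-space containing no observation. In that case, one of a fixed finite family of balls of radius $r(Y_i)/2$, all within $4r(Y_i)$ of $Y_i$, is empty.

Given the positions of $j\le N_g$ observations, each is therefore exposed with probability at most $C\exp(-cnfr^{N_g})$. The probability that all are exposed is at most the geometric mean of these bounds. Now $nf\exp(-cnfr^{N_g})\le Cr^{-N_g}$. So the expected number of exposed $j$-tuples in any set $F$ of tuples with norms at most $a_n$ is bounded by $n^{o(1)}\operatorname{vol}(F)$.

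It follows that there are at most $n^{\varepsilon'}$ exposed observations. It also follows that any $j\le N_g$ of them satisfy

$$\Big\|\sum_ih_i(1,z_i)\Big\|\ge n^{-\varepsilon'}\|h\|\qquad\text{for all }h\in\mathbb R^j.\tag{14}$$

Indeed, failure of (14) puts one $z_i$ within $n^{-\varepsilon'+o(1)}$ of the affine span of the others. That span is a proper affine subspace of $\mathbb R^{N_g-1}$, so such tuples have volume at most $n^{-\varepsilon'+o(1)}$.

*Step* 2: *$P_n[t^zy]$ is not small.* By (7) and (9), the observations with $\lambda^{z\prime}z_i\ge1/2$ and $t_i^z\ge(1+\|Y_i\|)^{\kappa(k+2)}$ contribute at least $c/a_n$ to $P_nt^z$. They are exposed, since their distance from the empty half-space $\{\lambda^{z\prime}z>1\}$ is

$$(t_i^z)^{-1/\kappa}/\|\lambda^z\|\le2\|Y_i\|(1+\|Y_i\|)^{-k-2}\le r(Y_i).$$

Hence $\max_it_i^z/n\ge n^{-2\varepsilon'}$. The conditional density of $y$ given $z$ is at most $C/r(Y)$, which is $n^{o(1)}$ on $\|Y\|\le a_n$. Condition on all the $z_i$ and on all the $y_i$ except the one with the largest weight. This shows that

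$$|P_n[t^zy]|\ge n^{-3\varepsilon'}\qquad\text{w.p.a. 1}.\tag{15}$$

*Step* 3: *stability of the weights.* Suppose that $|\lambda_y|\le n^{-\varepsilon}$. Feasibility gives

$$P_n[(t^*-t^z)(\lambda'Y-\lambda^{z\prime}z)]=-\lambda_yP_n[t^zy]\le n^{-\varepsilon+o(1)}.$$

All terms on the left are nonnegative. Those with $b_i\le L$, for $L$ as in Lemma 8, contribute at least $c\|\lambda-(0,\lambda^z)\|^2$. Hence $\max_i|\lambda'Y_i-\lambda^{z\prime}z_i|\le n^{-\varepsilon/2+o(1)}$.

Let $J=\{i:1-\lambda^{z\prime}z_i\le\eta\}$. Off $J$, the mean value theorem gives $|t_i^*-t_i^z|\le n^{-\varepsilon/4+o(1)}$. The observations in $J$ are exposed, since $\|\lambda^z\|\ge1/(2a_n)$. For any $j\le N_g$ of them,

$$\Big|\sum h_i\Big|\le\Big\|\sum h_iz_i\Big\|+\eta\sum|h_i|,$$

so (14) implies $\|h\|\le Cn^{\varepsilon'}\|\sum h_iz_i\|$. Since $z$ has dimension $N_g-1$, this forces $|J|<N_g$. Apply the inequality to $h_i=(t_i^*-t_i^z)/n$, $i\in J$, and use $P_n[(t^*-t^z)z]=0$. We obtain $P_n|t^*-t^z|\le n^{\varepsilon'-\varepsilon/4+o(1)}$. As $P_n[t^*y]=0$, the same bound holds for $|P_n[t^zy]|$, which contradicts (15). $\square$

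PROOF OF THEOREM 5. The symbols $\lambda$, $t^*$ and $T$ refer to the problem based on $z$ alone.

(a) By (9) and the Cauchy–Schwarz inequality, $c\le P_n[t^{*2}]\,P_n[\|z\|^21_T]$. By (7) and (9), $n\sum_iw_i^2\xrightarrow{p}\infty$. Apply (D) to $v'\hat\theta$, conditionally on the $z_i$.

(b) Since $\sum_iw_iz_i=0$, the conditional law of $\hat\theta-\theta^*$ given the $z_i$ is $N(0,\|w\|^2\operatorname{Var}(y\mid z))$. Let $M\sim(2\ln n)^{1/2}$ be the upper $1/n$ quantile of $N(0,1)$. We must show that $M\|w\|\xrightarrow{d}\delta\|U\|$.

By linear invariance, take $z\sim N(-\delta e_1,I)$, and write $z_i=(M-\delta+h_i/M,\ v_i)$. The $v_i$ are standard normal in $\mathbb R^{q-1}$ and independent of the $h_i$. The pairs $(h_i,v_i)$, ranked by decreasing $h_i$, converge in finite-dimensional distribution to the points of a Poisson process with intensity $e^{-h}dh\otimes N(0,I)$. Related scalings of Gaussian convex hulls appear in [2].

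*Step* 1: *the excess weights.* The observation that is extreme in any one coordinate has its other coordinates $O_p(1)$. The constraints $\lambda'z_i<1$ therefore give $\|\lambda\|\le C/M$ and $M\lambda_1\le1+o_p(1)$. Thus $\|z_i\|\ge cM$ on $T$, and $P_n[(1+\|z\|)^21_T]=O_p(n^{-c})$.

Put $\pi_i=(t_i^*-M^{3\kappa})_+/n$ and $\pi=\sum_i\pi_i$. Expanding $\tau$ off $T$ in the equation $P_n[t^*z]=0$ gives

$$\sum_i\pi_iz_i=\delta e_1-\kappa(I+\delta^2e_1e_1')\lambda+O_p(M^{-2}).\tag{16}$$

The first coordinate shows that $M\pi\ge\delta+o_p(1)$. If $\pi_i>0$, then $0<1-\lambda'z_i<M^{-3}$. Multiplying (16) by $\lambda'$ thus gives $\pi=\delta\lambda_1+O_p(M^{-2})$. It follows that $M\lambda_1\xrightarrow{p}1$ and $M\pi\xrightarrow{p}\delta$. With $p_i=\pi_i/\pi$, we obtain $M\|w\|=\delta\|p\|+o_p(1)$.

*Step* 2: *tightness.* Write $\lambda=(\lambda_1,\lambda_v)$, $\beta=-M\lambda_v/\lambda_1$ and $\beta_0=M(1/\lambda_1-M+\delta)$. Then

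$$\beta_0+\beta'v_i-h_i=M(1-\lambda'z_i)/\lambda_1>0,\tag{17}$$

and this gap is $O_p(1/M)$ uniformly over $i$ with $p_i>0$. By (16),

$$\sum_ip_iv_i=k_n\beta+O_p(1/M),\qquad 0<k_n=O_p(1/M).$$

Averaging (17) with weights $p_i$ gives $\beta_0\le O_p(1)+o_p(1)\|\beta\|$. For large fixed $j$, the hull of the $v_i$ belonging to the $j$ largest $h_i$ contains the unit ball with probability near one. So (17) also gives $\beta_0\ge\|\beta\|-O_p(1)$. Hence $(\beta_0,\beta)$ is tight and $\sum_ip_iv_i\xrightarrow{p}0$.

The normal hazard rate is at most $2M$ below $M$, so $nP(h_i\ge-s)\le e^{2s}$ for $s\ge0$. For fixed $K$, the expected number of points with $h_i\ge-K(1+\|v_i\|)$ and $\|v_i\|>K'$ therefore tends to zero as $K'\to\infty$, uniformly in $n$. Consequently, the largest rank of a point with $p_i>0$ is tight.

*Step* 3: *the limit.* In any subsequential joint limit, all Poisson points lie on or below the hyperplane $h=\beta_0+\beta'v$. The probability vector $p$ is carried by the points on the hyperplane, and $\sum_ip_iv_i=0$. Almost surely, no $q+1$ points lie on a hyperplane, and no $q-1$ of the $v_i$ have $0$ in their hull. Thus $p$ gives the barycentric coordinates of $0$ in the projection of the unique upper facet above $v=0$. For $q=1$, this is unit mass on the highest point.

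For $q>1$, apply the multivariate Mecke formula ([7], Chapter 4) to the randomly ordered vertices. No point lies above the hyperplane with probability $\exp(-e^{-s})$, where $s=\beta_0-\|\beta\|^2/2$. Substitute $h_j=\beta_0+\beta'v_j$, whose Jacobian is proportional to the volume of the simplex, and then $\tilde v_j=v_j+\beta$. The density of $(s,\tilde v_1,\dots,\tilde v_q,\beta)$ is proportional to

$$e^{-qs}\exp(-e^{-s})\prod_{j=1}^qe^{-\|\tilde v_j\|^2/2}\ \operatorname{vol}(\operatorname{conv}\{\tilde v_j\})\ 1(\beta\in\operatorname{conv}\{\tilde v_j\}).$$

Given the other variables, $\beta$ is uniform on $\operatorname{conv}\{\tilde v_j\}$. Its barycentric coordinates are $p$, which therefore has the law of $U$. $\square$

PROOF OF THEOREM 6. Put $a=n^{1/\alpha}$ and $L=\ln(n/a)$. All orders below are uniform in $\theta$. The density bounds give $\max_i\|g_i\|=O_p(a)$. They also show that the hull of the $g_i/a$ contains a centered ball whose radius is bounded away from zero in probability. By linear programming duality, define

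$$R(\theta)=\min\Big\{\sum_i\pi_i:\pi_i\ge0,\ \sum_i\pi_ig_i=-P_ng\Big\}=\max\Big\{-\lambda'P_ng:\max_i\lambda'g_i\le1\Big\}.$$

Both $aR$ and its reciprocal are $O_p(1)$, and a maximizer satisfies $\lambda_R=O_p(1/a)$. We first show that

$$\hat Q/R,\qquad\hat Q_{\rm ET}/(LR),\qquad\hat Q_{\rm ETEL}/R\quad\text{all tend to 1 in probability}.\tag{18}$$

Fix $\eta\in(0,1)$.

*Step* 1: $\gamma<0$. Since $\psi(\xi)\ge\xi$, we have $\hat Q\le R$. For $\xi\le1-\eta$, $\psi(\xi)\le\xi+C_\eta\xi^2$. Inserting $(1-\eta)\lambda_R$ in (1) gives $\hat Q\ge(1-\eta)R-O_p(a^{-2})$.

*Step* 2: *ET.* If $\lambda=O_p(L/a)$ and $\xi_i=\lambda'g_i$, then only $O_p(L^\alpha)$ observations have $\xi_i>1$. Hence

$$P_n[(e^\xi-1-\xi)1(\xi\le(1-\eta)L)]\le P_n\xi^2+O_p(L^\alpha e^{(1-\eta)L}/n)=o_p(1/a).\tag{19}$$

Taking $\lambda=(1-\eta)L\lambda_R$ gives $\hat Q_{\rm ET}\ge(1-\eta)LR-o_p(1/a)$.

As in (2), $\hat Q_{\rm ET}$ is the minimum of $P_n\phi_0(t)$ over feasible $t$, where $\phi_0(t)=t\ln t-t+1$. Take $t_i=1+n\pi_i$, with $\pi$ attaining $R$. Since $\phi_0(1+u)\le u\ln(1+u)$, we get $\hat Q_{\rm ET}\le R\ln(1+nR)=LR(1+o_p(1))$.

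*Step* 3: *ETEL.* The ETEL criterion equals $\Phi$, with $\kappa=1$, evaluated at the ET weights scaled to have mean one. By (2) and Step 1, it is at least $R(1-o_p(1))$.

For the upper bound, put $\xi_i=\hat\lambda'g_i$. Since $P_ne^\xi\le1$, we have $\max_i\xi_i\le\ln n$, so $\hat\lambda=O_p(L/a)$. For $\xi>(1-\eta)L$ and large $n$, $e^\xi\le\phi_0(e^\xi)/((1-\eta)L-1)$. By (19),

$$\hat Q_{\rm ETEL}\le P_n[e^\xi-1-\xi]\le o_p(1/a)+\frac{\hat Q_{\rm ET}}{(1-\eta)L-1}.$$

Letting $\eta\to0$ proves (18).

*Step* 4: *one observation determines the estimate.* Put $u=-\mu(\theta_0)/\|\mu(\theta_0)\|$. Choose small balls around the points $\pm e_j$, such that any selection of one point from each has a hull containing a fixed centered ball. For $K>3$, consider the event that

- one $x_i/a$ lies within 1 of $Ku$;
- all the others have norm at most 2;
- each of the small balls contains some $x_i/a$.

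Each of these balls has probability of exact order $1/n$, as does $\{\|x/a\|>2\}$. The probability of the event is therefore bounded away from zero.

On this event, $aR(\theta_0)\le C/K+o_p(1)$. To see this, give the distant observation weight $\|\mu(\theta_0)\|/(Ka)$, and correct the residual, of size $C/K+o_p(1)$, using the observations in the small balls.

By compactness and injectivity, the vectors $-\mu(\theta)$ with $\|\theta-\theta_0\|\ge\varepsilon$ are at distance at least some $c_\varepsilon>0$ from the ray through $u$. Every $g_i(\theta)$ is within $3a$ of that ray. Hence $aR(\theta)\ge c_\varepsilon/3-o_p(1)$ for all such $\theta$. For $K$ large, (18) forces $\|\hat\theta-\theta_0\|<\varepsilon$ on the event, apart from a set of vanishing probability. $\square$

PROOF OF PROPOSITION 7. (a) With $\kappa=1$ we have $\psi_*\le\psi$, so the new criterion is everywhere at least the EL criterion. If the implied probabilities at the EL estimate are at most $2/n$, then $\max_i\hat\lambda'g_i\le1/2$ there. The EL multiplier then solves the first-order condition of the new concave problem, so the two criteria agree at that point. Every minimizer of the new criterion thus minimizes the EL criterion. In a correct model, $\hat\lambda=O_p(n^{-1/2})$ by [10], Theorem 3.1, and $\max_i\sup_\theta\|g_i\|=o_p(n^{1/2})$.

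(b) We have $\tau_*(\xi)\le C\ln(2+|\xi|)$, and $\tau_*'$ is positive, continuous and bounded. On compact sets of $(\lambda,\theta)$, the function $\psi_*(\lambda'g)$ and its Hessian therefore have integrable envelopes, and its gradient has a square integrable envelope.

The expectation $E[\psi_*(\lambda'g)]$ is strictly convex in $\lambda$. It is coercive by the support condition, since $\psi_*(\xi)\ge\xi$ and $\psi_*(\xi)/\xi\to\infty$ as $\xi\to\infty$. Its minimizer is thus unique and continuous in $\theta$. The uniform law of large numbers and convexity give uniform convergence of the sample multiplier and of the criterion, and hence consistency. A mean value expansion of the joint first-order conditions and the central limit theorem complete the proof, as in [9], Theorem 3.4. $\square$
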